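\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\t{\widetilde}
\def\S{\Sigma}
\def\x{\boldsymbol{x}}
\def\g{\boldsymbol{g}}
\def\dd{\boldsymbol{d}}

\begin{document}

\title{Rational mutation invariants of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all rational mutation invariants of all coefficient-free skew-symmetrizable cluster algebras. These are the analogues of the function defining the Markov equation. The answer was previously known in affine type and, in part, in ranks two and three.
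\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The function $(x_1^2+x_2^2+x_3^2)/x_1x_2x_3$ is given by the same formula in every cluster of the Markov cluster algebra, which is why mutations act on the solutions of the Markov equation. Lampe~\cite{L} found another function of this kind in rank three. Kaufman~\cite{Ka} started a systematic study of functions invariant under subgroups of the cluster modular group, produced many examples, and classified the invariants in affine type. Chen and Li~\cite{CL} studied rank two, where they excluded Laurent invariants outside finite and affine types. Their conjectural description of Laurent invariants for Markov-like matrices of rank three was recently proved by Chen and Huang~\cite{CH}.

To our knowledge, the general problem has remained open: which cluster algebras have mutation invariants, and what are all of them? We solve it for all coefficient-free cluster algebras and all rational functions of cluster variables.

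Throughout the paper, $B$ is a connected skew-symmetrizable integer $n\times n$ matrix with $n\ge2$, and $\F=\C(x_1,\dots,x_n)$ is the ambient field of its cluster algebra.

\begin{definition}
For a seed $\S$ with cluster $\x_\S$, the \emph{expansion} of $f\in\F$ in $\S$ is the rational function $f_\S\in\C(X_1,\dots,X_n)$ such that $f=f_\S(\x_\S)$. We call $f$ a \emph{mutation invariant} if it has only finitely many different expansions. Mutation invariants form a subfield $\K\subset\F$.
\end{definition}

In finite type there are finitely many seeds, so $\K=\F$. At the other extreme we have the following.

\begin{prop}[Proposition~\ref{p_fin}]
If $B$ is mutation-infinite, then $\K=\C$.
\end{prop}

For mutation-finite $B$, the field $\K$ consists of the functions fixed by a finite index subgroup of the cluster modular group. The corresponding question for coefficient vectors was answered by Felikson and Tumarkin~\cite{FT}. Their method is to test a vector against Dehn twists. On a surface only peripheral laminations pass the test, and in the other types the test takes the form of the \emph{annulus property} at double arrows. We carry this method over to functions.

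For a marked point $q$ of a triangulated surface or orbifold, let $h_q$ be the length of the horocycle at $q$. It is the sum, over the corners of triangles at $q$, of the opposite side divided by the product of the two adjacent sides.

\begin{prop}[Theorem~\ref{t_orb}]
Let $B$ be of infinite type and arise from a surface or an orbifold other than an annulus. Then $\K$ is freely generated by the functions $h_q$. The only exceptions are a sphere with four cusps and a disk with two cusps, where one square root has to be adjoined.
\end{prop}

Suppose that $B$ is mutation-finite and has a \emph{double arrow}, i.e. $b_{12}=-b_{21}=2$. Then the exchange relation at the first vertex is $x_1x_1'=x_2^2+M$ for a monomial $M$ in $x_3,\dots,x_n$. We put
\begin{equation}\label{loop}
L=\frac{x_1^2+x_2^2+M}{x_1x_2}.
\end{equation}

\begin{prop}[Lemma~\ref{l_ann}, Theorem~\ref{t_aff}]
One has $\K\subset\C(L,x_3,\dots,x_n)$, with equality in affine type.
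\end{prop}

The equality recovers the result of~\cite{Ka}. To treat extended affine types we prove a general statement, Theorem~\ref{t_theta}. Under factoriality and basis assumptions, it expresses the invariants of any group of cluster automorphisms through theta functions of coefficient vectors with finite orbits. It reduces six of the seven types to the results of~\cite{FT}. The seventh behaves differently.

\begin{prop}[Theorems~\ref{t_ext} and~\ref{t_g2}]
In type $G_2^{(*,*)}$ the field $\K$ is freely generated by two explicit functions. In types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(*,*)}$, $F_4^{(*,+)}$ and $G_2^{(*,+)}$ one has $\K=\C$.
\end{prop}

The quiver $X_7$ has a central variable $x_0$ and three double arrows. Let $L_1,L_2,L_3$ be the corresponding functions~\eqref{loop}, and let
\begin{equation}\label{T}
T=\frac{L_1L_2L_3+L_1^2+L_2^2+L_3^2-4}{x_0}.
\end{equation}

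\begin{prop}[Theorem~\ref{t_x}]
In type $X_7$ one has $\K=\C(T)$. The same holds in type $X_6$, with the missing variable set to $1$.
\end{prop}

Together with the case of rank two (Theorem~\ref{t_rk2}), this gives the classification.

\begin{theorem}\label{main}
The field $\K$ is purely transcendental over $\C$. Its transcendence degree equals
\begin{itemize}
\item[(1)] $n$ in finite type;
\item[(2)] $n-1$ in affine type;
\item[(3)] the number of marked points for all other surfaces and orbifolds;
\item[(4)] $2$ in type $G_2^{(*,*)}$;
\item[(5)] $1$ in types $X_6$ and $X_7$;
\item[(6)] $0$ in all remaining cases.
\end{itemize}
Free generators are listed in Theorems~\ref{t_orb}, \ref{t_aff}, \ref{t_g2} and~\ref{t_x}.
\end{theorem}

In particular, there is a single Markov-type equation precisely for surfaces and orbifolds with one marked point, for $X_6$, and for $X_7$. Many of the generators are known: the functions $h_q$ go back to Penner~\cite{P}, and many examples are collected in~\cite{Ka}. Our contribution is that the list is complete.

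The paper is arranged as follows. Section~\ref{background} collects known facts and reduces the problem to finite mutation type. Surfaces and orbifolds are treated in Section~\ref{surfaces}, and affine types in Section~\ref{aff}. Section~\ref{theta} relates invariants to coefficient vectors. Sections~\ref{extended}, \ref{x} and~\ref{rk2} deal with extended affine types, with $X_6$ and $X_7$, and with rank two. In Section~\ref{appl} we find all cluster algebras having a non-constant function with just one expansion, and show that a large class of frieze recurrences has no first integrals.

\section{Background}\label{background}

\subsection{Seeds and the cluster modular group}
Write $[a]_+=\max\{a,0\}$. The mutation $\mu_k$ replaces $x_k$ with $P_k/x_k$, where
$$P_k=\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+}.$$
It changes the signs in the $k$-th row and column of $B$, and adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$. A \emph{seed} is a pair $\S=(\x_\S,B_\S)$ obtained from $(\x,B)$ by mutations and permutations of indices. The \emph{diagram} of $B$ has an arrow $v_i\to v_j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. We denote by $\A\subset\U$ the cluster algebra and the upper cluster algebra over $\C$.

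The \emph{cluster modular group} $\Gamma$ consists of the $\C$-automorphisms $\varphi$ of $\F$ such that $(\varphi(\x),B)$ is a seed. Two seeds lie in the same $\Gamma$-orbit if and only if they have the same matrix, and $(\varphi f)_{\varphi\S}=f_\S$. Therefore, for mutation-finite $B$, a function belongs to $\K$ if and only if its $\Gamma$-orbit is finite. It follows that $\K$ is algebraically closed in $\F$.

\subsection{Finite mutation type}
\begin{theorem}[\cite{FeSTu1,FeSTu2,FeSTu3}]
A mutation-finite matrix has rank two, or arises from a surface or an orbifold, or its diagram is of one of the following types: the finite types $E_6,E_7,E_8,F_4$; the affine types $\t E_6,\t E_7,\t E_8,\t F_4,\t G_2$; the seven extended affine types listed below; $X_6$ or $X_7$.
\end{theorem}

We use the representatives studied in~\cite{GK}. Each consists of a double arrow $v_1\Rightarrow v_2$ and several \emph{wings}. A wing of length $r$ and weight $w$ is a path $a_1,\dots,a_r$ of simple arrows, oriented arbitrarily and attached by arrows $v_2\to a_1\to v_1$ of weight $w$. The lengths of the wings are as follows, with weights other than $1$ shown as subscripts:
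$$
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\t E_6&(1,2,2)&E_6^{(1,1)}&(2,2,2)&F_4^{(*,*)}&(2,2_2)\\
\t E_7&(1,2,3)&E_7^{(1,1)}&(1,3,3)&F_4^{(*,+)}&(1,3_2)\\
\t E_8&(1,2,4)&E_8^{(1,1)}&(1,2,5)&G_2^{(*,+)}&(2_3)\\
\t F_4&(1,2_2)&\t G_2&(1_3)&G_2^{(*,*)}&(1,1_3)
\end{array}
$$
A diagram of this form with $\sum wr/(r+1)<2$ is of affine type.

\subsection{Admissible vectors}
A non-zero integer row is \emph{admissible} for $B$ if the matrix obtained by appending it to $B$ as a frozen row is mutation-finite. We need two results of Felikson and Tumarkin.

\begin{theorem}[{\cite[Sections 3, 5 and 9]{FT}}]\label{t_FT}
\begin{itemize}
\item[(1)] If $b_{12}=-b_{21}=2$ and $(c_1,\dots,c_n)$ is an admissible row, then $c_1=-c_2\ge0$ (the annulus property).
\item[(2)] Matrices of the seven extended affine types have no admissible rows.
\end{itemize}
\end{theorem}

\subsection{Two preliminary observations}

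\begin{prop}\label{p_fin}
If $\K\ne\C$, then $B$ is mutation-finite.
\end{prop}

\begin{proof}
Let $f\in\K\setminus\C$. The \emph{support} of $f$ in a seed $\S$ is the non-empty set of indices $k$ such that $f_\S$ depends on $X_k$. Let $k$ be in the support, and let $\S'=\mu_k\S$. Then
\begin{equation}\label{exp}
f_\S(X)=f_{\S'}(X_1,\dots,P_k/X_k,\dots,X_n),
\end{equation}
so $f_{\S'}$ depends on $X_k$ as well. Given $f_\S$ and $f_{\S'}$, equation~\eqref{exp} has finitely many solutions $P_k$. Hence the columns of $B_\S$ indexed by the support are bounded independently of $\S$.

We prove by induction on $r$ that the same holds for any index $j$ at distance $r$ from the support in the diagram of $B_\S$. Let $k=k_0,k_1,\dots,k_r=j$ be a shortest path from the support, with $r\ge1$. Differentiating~\eqref{exp} in $X_{k_1}$, we see that $k_1$ lies in the support of $f$ in $\S'$. The path $k_1,\dots,k_r$ is not affected by $\mu_k$. So the columns $j$ and $k$ of $B_{\S'}$ are bounded, and they determine the column $j$ of $B_\S$. Since $r<n$, all entries of all matrices $B_\S$ are bounded.
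\end{proof}

\begin{lemma}\label{l_closed}
Let $k$ be a field of characteristic zero, and let $z,w_1,\dots,w_r$ be independent variables. Suppose that $H\in k(z,w)$ has degree two as a rational function of $z$, and that one of its finite critical values is not algebraic over $k$. Then $k(H)$ is algebraically closed in $k(z,w)$. This applies to $H=\alpha z+\beta+\delta/z$ with $\alpha,\beta,\delta\in k(w)$ and $\alpha\delta\notin k$.
\end{lemma}

\begin{proof}
By the theorem of L\"uroth and Gordan, the algebraic closure of $k(H)$ in $k(z,w)$ has the form $k(u)$, so $H=R(u)$. If $\deg R>1$, then $\deg R=2$ and $u$ has degree one in $z$. The critical values of $H$ are then those of $R$, which are algebraic over $k$. In the last statement the critical values are $\beta\pm2\sqrt{\alpha\delta}$.
\end{proof}

\section{Surfaces, orbifolds and peripheral functions}\label{surfaces}

Let $\O$ be an orbifold of genus $g$ with $b$ boundary components, $c$ boundary marked points, $p$ punctures and $o\ge0$ orbifold points. It has $c+p$ marked points, and
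$$n=6g-6+3b+3p+2o+c.$$
By~\cite{FoT,FeSTu3}, cluster variables are lambda lengths of tagged arcs, and each cluster identifies the decorated Teichm\"uller space of $\O$ with $\R_{>0}^n$. Boundary segments have lambda length $1$.

There are two kinds of orbifold points. A point of the first kind is a cone point of angle $\pi$, and the variable of an arc ending there is the lambda length of the loop around this arc. A point of the second kind is a cusp whose horocycle has fixed length $1$. By \emph{cusps} we mean both these points and the punctures.

The mapping classes fixing all marked points act on seeds with finitely many orbits, and they preserve the horocyclic lengths $h_q$. Thus $h_q\in\K$.

\begin{theorem}\label{t_orb}
Suppose that $\O$ is of infinite type and is not an annulus without punctures and orbifold points. Then the $c+p$ functions $h_q$ are algebraically independent. They generate $\K$, unless $\O$ is a sphere with four cusps or a disk with two cusps (and no cone points). In these two cases $\K$ is obtained by adjoining the function $u$ of~\eqref{u}, and it is again purely transcendental.
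\end{theorem}

We first replace Dehn twists with twist flows, as Goldman did in his work on ergodicity~\cite{G}. Let $\gamma$ be a simple closed curve which does not bound a disk containing at most one cusp or cone point. Denote by $\ell_\gamma$ its length and by $\xi_\gamma$ its Fenchel--Nielsen twist field. If $\gamma$ surrounds exactly two cone points, its geodesic is the segment between them traversed twice. The flow is still defined, and it lifts to an ordinary twist flow in a finite cover without cone points.

\begin{lemma}\label{l_flow}
If $f\in\K$, then $\xi_\gamma f=0$.
\end{lemma}

\begin{proof}
A lambda length equals $|\det(v,v')|$, where $v,v'\in\R^2$ represent the horocycles at the ends of a lift of the arc. After twisting for time $t$ it becomes $|\det(v,E_1(t)\cdots E_k(t)v')|$, where the $E_i(t)$ are translations by $t$ along the lifts of $\gamma$ crossed by the arc. This determinant never vanishes, so every cluster variable is a Laurent polynomial in $s=e^{t/2}$ along a flow line.

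Thus, on a generic flow line, $f$ is a rational function of $s$. The flow at time $\ell_\gamma$ is the Dehn twist, and $f$ is fixed by its $N$-th power for some $N>0$. A rational function invariant under $s\mapsto e^{N\ell_\gamma/2}s$ is constant.
\end{proof}

\begin{lemma}\label{l_deg}
Under the assumptions of Theorem~\ref{t_orb}, the transcendence degree of $\K$ is at most $c+p$.
\end{lemma}

\begin{proof}
Take the $b$ closed curves parallel to the boundary components, and complete them to a pants decomposition by curves $\gamma_1,\dots,\gamma_m$, where $m=3g-3+b+p+o$. The twist fields of these $m+b$ curves are linearly independent at every point. This is the Fenchel--Nielsen theorem, applied after doubling $\O$ along its boundary (if any) and passing to a finite cover without cone points. All these fields annihilate all the $\ell_{\gamma_j}$.

For each $i$, choose a curve $\gamma_i'$ which crosses $\gamma_i$ and no other curve of the decomposition. Then $\xi_{\gamma_i'}\ell_{\gamma_j}=0$ for $j\ne i$. The analytic function $\xi_{\gamma_i'}\ell_{\gamma_i}$ is not identically zero, since twisting along $\gamma_i'$ makes $\ell_{\gamma_i}$ unbounded. We obtain $2m+b=n-c-p$ vector fields which are independent at a generic point. By Lemma~\ref{l_flow} they annihilate $\K$.
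\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_orb}]
By Lemma~\ref{l_deg}, it remains to show that the $h_q$ are independent and to find the algebraic closure in $\F$ of the field they generate. We use a triangulation similar to the standard one of~\cite[Section 8]{FT}.

\medskip\noindent
{\bf The triangulation.}
Choose a marked point on every boundary component. Let $q_0$ be one of these points, or a puncture if $b=0$. At each chosen boundary point draw the loop parallel to the boundary, and triangulate the polygon it cuts off. We call all these arcs \emph{peripheral}, and write $\lambda$ for the lambda length of such a loop. If the component has one marked point, the loop is the boundary segment and $\lambda=1$. The loop at $q_0$, if there is one, is the \emph{outer loop}.

The \emph{features} are the boundary components not containing $q_0$ (\emph{holes}), the cusps other than $q_0$, and the cone points. Enclose each feature in a loop based at $q_0$, of lambda length $y$.
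\begin{itemize}
\item[--] For a cone point, $y$ is a cluster variable. Put $\tau=0$.
\item[--] For a cusp with horocycle of length $h$, we have $y=hr^2$, where $r$ is the arc from $q_0$ to the cusp. The cluster contains $r$, and for a puncture also $hr$. Put $\tau=2$.
\item[--] For a hole, triangulate the annulus between $y$ and $\lambda$ by two arcs $s,t$. Put $\tau=(s^2+t^2+\lambda y)/st$.
\end{itemize}
In each case the corners at $q_0$ inside the loop contribute $\tau/y$ to $h_{q_0}$. For a hole, the other corners of the annulus contribute $\tau/\lambda$ to the horocycle at its chosen point.

The rest of $\O$ is divided by \emph{central} arcs into \emph{central} triangles, all of whose vertices are at $q_0$. By our assumptions there is at least one central triangle. The part of $h_{q_0}$ lying outside the peripheral polygon is
$$
H=\sum_{\text{central triangles}}\frac{e_1^2+e_2^2+e_3^2}{e_1e_2e_3}+\sum_{\text{features}}\frac{\tau}{y},
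$$
where $e_1,e_2,e_3$ are the sides of a triangle.

\medskip\noindent
{\bf The fields.}
Let $k$ be generated by the peripheral arcs, the functions $\tau$ of the holes, and the $h_q$ of the punctures $q\ne q_0$. These are $c+p-1$ generators. For a hole, $\tau$ is linear in $y$. Hence these generators, together with the $s,t$ of the holes, the $r$ of the cusps, the $y$ of the cone points and the central arcs, freely generate $\F$.

All the $h_q$ lie in $k(H)$. Conversely, by the Ptolemy relation the peripheral arcs are polynomials in the $h_q$ of the boundary points. So the field generated by all the $h_q$ is $k(H)$.

Let $\F_1$ be generated over $k$ by the $y$ of the holes and cone points, the $r$ of the cusps, and the central arcs. These generators are independent over $k$, and $H\in\F_1\setminus k$. In particular, the $h_q$ are algebraically independent. The field $\F$ is the function field over $\F_1$ of the product of the smooth conics $s^2-\tau st+t^2+\lambda y=0$, one for each hole. Therefore $\F_1$ is algebraically closed in $\F$, and $\K$ is the algebraic closure of $k(H)$ in $\F_1$.

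\medskip\noindent
{\bf The general case.}
Suppose that there is a central arc, a hole or a cone point, and let $z$ be the corresponding generator of $\F_1$. Then $H=\alpha z+\beta+\delta/z$, where $\alpha,\beta,\delta$ do not involve $z$. Each central triangle with sides $z,e_1,e_2$ contributes $1/e_1e_2$ to $\alpha$ and $e_1/e_2+e_2/e_1$ to $\delta$. Thus $\alpha\delta$ is a Laurent polynomial with positive coefficients in the sides of central triangles and the functions $\tau$, and it contains the terms $e_1^{-2}$ and $e_2^{-2}$. At least one of $e_1,e_2$ is not the outer loop, so $\alpha\delta\notin k$. By Lemma~\ref{l_closed}, $\K=k(H)$.

\medskip\noindent
{\bf The exceptional cases.}
Otherwise there is a single central triangle, with sides $y_1,y_2,y_3$, and all features are cusps. If $\O$ is a sphere, then $y_i=h_ir_i^2$ for all $i$. If $\O$ is a disk, this holds for $i=1,2$, and $y_3=\lambda$. Put, respectively,
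\begin{equation}\label{u}
u=\frac{y_1+y_2+y_3}{r_1r_2r_3}\qquad\text{or}\qquad u=\frac{y_1+y_2+\lambda}{r_1r_2}.
\end{equation}
Then $u^2=h_1h_2h_3H$ or $u^2=h_1h_2(\lambda H+2)$. In both cases $u=\alpha r_1+\delta/r_1$ with $\alpha\delta\notin k$, so $\K=k(u)$ by Lemma~\ref{l_closed}.
\end{proof}

\begin{example}\label{ex}
Consider a sphere with one puncture and three orbifold points. If all three are of the same kind, $\K$ is generated by the Markov function. If there is exactly one cone point or exactly two, $\K$ is generated, respectively, by
$$
\frac{x_1^2+x_2^4+x_3^4+2x_1x_2^2+2x_1x_3^2}{x_1x_2^2x_3^2}\qquad\text{or}\qquad\frac{x_1^4+(x_2+x_3)^2}{x_1^2x_2x_3}.
$$
The first of these is the function of Lampe~\cite{L}.
\end{example}

\section{Annulus property and affine types}\label{aff}

Let $B$ be mutation-finite with $b_{12}=-b_{21}=2$. By Theorem~\ref{t_FT}(1), applied to the double arrow, $b_{i1}=-b_{i2}\ge0$ for all $i\ge3$. Hence
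$$x_1x_1'=x_2^2+M,\qquad x_2x_2'=x_1^2+M,\qquad M=\prod_{i\ge3}x_i^{b_{i1}},$$
and $\mu_1$ followed by the transposition $(1\,2)$ preserves $B$. The corresponding element $D\in\Gamma$ is the \emph{twist}
$$D\colon(x_1,x_2)\mapsto(x_2,Lx_2-x_1).$$
It fixes $L,x_3,\dots,x_n$. It has infinite order, as the values of $D^j(x_2)$ at $(1,\dots,1)$ increase with $j\ge0$.

\begin{lemma}[Annulus property for functions]\label{l_ann}
One has $\K\subset\C(L,x_3,\dots,x_n)$.
\end{lemma}

\begin{proof}
The field $\F$ has transcendence degree one over $E=\C(L,x_3,\dots,x_n)$. If $f\in\K\setminus E$, then $\F$ is a finite extension of $E(f)$. Some power $D^N$, $N>0$, is an automorphism of this extension, so it has finite order, a contradiction.
\end{proof}

If several disjoint double arrows are not joined to one another by arrows, the same proof applies to them in turn. So each of these pairs of variables can be replaced with its function $L$ simultaneously.

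\begin{theorem}[cf.~\cite{Ka}]\label{t_aff}
If $B$ is of affine type and $b_{12}=-b_{21}=2$, then $\K=\C(L,x_3,\dots,x_n)$.
\end{theorem}

\begin{proof}
In affine type $\Gamma$ is virtually cyclic~\cite{GK}, so $D$ generates a subgroup of finite index. Thus $L,x_3,\dots,x_n\in\K$, and Lemma~\ref{l_ann} gives the reverse inclusion.
\end{proof}

This covers the annuli and the five exceptional affine types. All other affine types are covered by Theorem~\ref{t_orb}.

The next identity describes the effect of mutating at a neighbour of a double arrow and then at its two ends. We will use it twice.

\begin{lemma}\label{l_three}
Let $M=yN$, and for arbitrary $P,R$ put
$$y'=\frac{x_1P+x_2R}{y},\qquad x'=\frac{x_2y'+NR}{x_1},\qquad z=\frac{x'P+y'R}{x_2}.$$
Then $yz=P^2+LPR+R^2$ and $y'^2+x'^2+zN=Ly'x'$.
\end{lemma}

\begin{proof}
Since $x_2^2+yN=x_1(Lx_2-x_1)$, we have $yx'=x_2P+(Lx_2-x_1)R$, which gives the first equality. The form $Q(s,t)=s^2-Lst+t^2$ satisfies
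$$Q\bigl(sP+tR,\ tP+(Lt-s)R\bigr)=(P^2+LPR+R^2)\,Q(s,t).$$
As $Q(x_1,x_2)=-yN$, we get $Q(y',x')=-zN$.
\end{proof}

\section{Invariants and admissible vectors}\label{theta}

In this section $B$ need not be mutation-finite. Let a vector $\g\in\Z^n$ change under $\mu_k$ by the rule
\begin{equation}\label{gmut}
g_k'=-g_k,\qquad g_j'=g_j+[b_{jk}]_+[g_k]_+-[-b_{jk}]_+[-g_k]_+\quad(j\ne k).
\end{equation}
This is the mutation rule for a frozen row appended to $B^T$. We use the following properties of theta functions, with all coefficients specialized to $1$.

\begin{theorem}[{\cite[Theorem 0.3, Sections 3 and 7]{GHKK}}]\label{t_GHKK}
To every exchange matrix $B$ one can assign a set $\Theta(B)\subset\Z^n$ and Laurent polynomials
$$\vartheta_{B,\g}(\x)=\x^{\g}\Bigl(1+\sum_{\dd\ge0,\ \dd\ne0}c_{\g,\dd}\,\x^{B\dd}\Bigr),\qquad\g\in\Theta(B),$$
with $\vartheta_{B,0}=1$, compatibly with permutations of indices, so that the following holds.
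\begin{itemize}
\item[(1)] If $(\x',B')=\mu_k(\x,B)$, then~\eqref{gmut} maps $\Theta(B)$ onto $\Theta(B')$, and $\vartheta_{B,\g}(\x)=\vartheta_{B',\g'}(\x')$.
\item[(2)] The linear span of the $\vartheta_{B,\g}(\x)$ contains $\A$.
\end{itemize}
\end{theorem}

Call $B$ \emph{convex} if there is no non-zero vector $\dd\ge0$ with $B\dd=0$. Equivalently, some linear functional is positive on all columns of $B$. Then $\x^{\g}$ is the unique lowest monomial of $\vartheta_{B,\g}$ with respect to this functional, so the theta functions are linearly independent.

Suppose that some matrix in the mutation class is convex. Then each theta function $\vartheta$ has a well-defined label $\g_\S(\vartheta)$ in every seed. The group $\Gamma$ permutes theta functions, and $\g_{\varphi\S}(\varphi\vartheta)=\g_\S(\vartheta)$. Hence $\vartheta$ has a finite orbit under a subgroup $G\subset\Gamma$ if and only if its labels in the seeds $\varphi\S$, $\varphi\in G$, form a finite set.

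\begin{theorem}\label{t_theta}
Suppose that $\A=\U$, that this ring is factorial, and that some matrix in the mutation class of $B$ is convex. Let $G\subset\Gamma$ be any subgroup. Then every $f\in\F$ with finite $G$-orbit is a ratio of two linear combinations of theta functions with finite $G$-orbits.

In particular, if $B$ is mutation-finite and $B^T$ has no admissible rows, then $\K=\C$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t_GHKK}, theta functions form a basis of $\U$. A unit of $\U$ is a scalar multiple of a Laurent monomial in every cluster, so comparing adjacent clusters shows that it is a constant.

Let $f\ne0$, and write $f=u/v$ with coprime $u,v\in\U$. If $\varphi\in G$ fixes $f$, then it multiplies $u$ and $v$ by a unit. So $\varphi$ permutes the finitely many theta functions occurring in $u$ and $v$. Such $\varphi$ form a subgroup of finite index, hence these theta functions have finite $G$-orbits.

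If $B$ is mutation-finite and $G=\Gamma$, each of these theta functions has finitely many labels over all seeds. Its label is therefore either zero or an admissible row for $B^T$.
\end{proof}

\section{Extended affine types}\label{extended}

\subsection{Mutation classes without invariants}

\begin{theorem}\label{t_ext}
If $B$ is of type $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(*,*)}$, $F_4^{(*,+)}$ or $G_2^{(*,+)}$, then $\K=\C$.
\end{theorem}

We recall three facts about a cluster algebra with an acyclic seed and invertible frozen variables.
\begin{itemize}
\item[--] It coincides with its upper cluster algebra~\cite{M}.
\item[--] Over the Laurent ring of frozen variables it is spanned by the \emph{standard monomials} $\prod_ix_i^{[m_i]_+}(x_i')^{[-m_i]_+}$, where $m_i\in\Z$~\cite{BFZ}.
\item[--] It is factorial if the exchange polynomials of the acyclic seed are irreducible and pairwise distinct~\cite{GELS}.
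\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t_ext}]
The matrix $B^T$ is also of extended affine type. By Theorem~\ref{t_FT}(2), it suffices to verify the three assumptions of Theorem~\ref{t_theta}. We use the representatives from Section~\ref{background}.

Take a longest wing (for $F_4^{(*,*)}$, the one of weight $1$). Let $s$ be the variable at its end and $t$ the variable next to it, so that $ss'=1+t$. Removing the vertex of $s$ leaves a diagram of type $\t E_6,\t E_7,\t E_8,\t F_4,\t F_4,\t G_2$ respectively. Removing both vertices also leaves a diagram of affine type.

\medskip\noindent
{\bf The equality $\A=\U$.}
We follow Muller~\cite{M}. Let $\A_s$ and $\U_s$ be the algebras obtained by freezing $s$. They have an acyclic seed, so the inclusions
$$\A_s\subset\A[s^{-1}]\subset\U[s^{-1}]\subset\U_s$$
are equalities. The same holds for $t$. Since $s$ and $t$ generate the unit ideal of $\A$, we have $\U\subset\A[s^{-1}]\cap\A[t^{-1}]=\A$. Moreover, $\A$ is Noetherian, because both localizations are.

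\medskip\noindent
{\bf Factoriality.}
By Nagata's criterion, it is enough to show that $\A_s$ is factorial and that $s$ is prime in $\A$.

The entries of every column of $B$ have greatest common divisor $1$, and mutations preserve this property. So all exchange polynomials are irreducible. In the affine Dynkin diagrams $\t E_6,\t E_7,\t E_8,\t F_4$ no two vertices have the same set of neighbours, so the exchange polynomials of an acyclic seed of $\A_s$ are distinct. In type $G_2^{(*,+)}$ they are distinct because $\det B\ne0$. Thus $\A_s$ is factorial.

Since $t\equiv-1$ modulo $s$, we have $\A/(s)=\A_t/(s)$. Choose an acyclic seed of $\A_t$ containing $s$, and number its other mutable variables $x_1,\dots,x_{n-2}$ so that all arrows between them go from smaller to larger indices. The substitution $s=0$, $t=-1$ defines a homomorphism
$$\A_t/(s)\to\C[x_1^{\pm1},\dots,x_{n-2}^{\pm1},s'].$$
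Its source is spanned over $\C$ by the standard monomials in the $x_i,x_i'$, multiplied by powers of $s'$.

After the substitution, $P_i$ is a sum, with signs, of two different monomials. One involves only variables $x_j$ with $j<i$, and the other only variables with $j>i$. So the lexicographically smallest monomial of $x_i'$ is $x_i^{-1}$ times a monomial in the $x_j$ with $j>i$. In the smallest monomial of a standard monomial, the exponent of $x_i$ is therefore $m_i$ plus a function of $m_1,\dots,m_{i-1}$. Hence the images of standard monomials are linearly independent, and the homomorphism is injective. Thus $\A/(s)$ is a domain.

\medskip\noindent
{\bf Convexity.}
Orient the wings so that every $a_j$ with $j\ge2$ is a source or a sink. Let $B\dd=0$, and suppose that $\dd$ is non-negative on the wings of length at least two. The rows of $v_1$ and $v_2$ give
$$2d_1=2d_2=\sum_{\text{wings}}b_{2a_1}d_{a_1}.$$
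In a wing of length at least two, the row of $a_1$ now gives $d_{a_2}=0$, and the row of $a_j$, $j\ge2$, shows that $\dd$ vanishes at the neighbours of $a_j$. So $\dd$ vanishes on all these wings. If there are no other wings, then $\dd=0$ and $B$ is convex.

Otherwise there is exactly one more wing. It consists of one vertex $a$, has weight $1$, and $d_a=2d_1$. The kernel of $\mu_a(B)$ is obtained from the kernel of $B$ by replacing $d_a$ with $d_1-d_a$, which here equals $-d_1$. A non-negative vector in this kernel thus has $d_1=0$ and vanishes. So $\mu_a(B)$ is convex.
\end{proof}

\subsection{Mutation class of $G_2^{(*,*)}$}
Let $v_3$ and $v_4$ be the wings of weights $1$ and $3$. There are two matrices with this diagram. For both of them $x_3x_3'=x_1+x_2$. We list their other exchange data and define two functions:
$$
\begin{array}{lllll}
\text{(a)}&M=x_3x_4^3,&x_4x_4'=x_1+x_2,&u_1=\dfrac{x_4}{x_3},&u_2=\dfrac{x_3x_4}{L+2};\\[12pt]
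\text{(b)}&M=x_3x_4,&x_4x_4'=x_1^3+x_2^3,&u_1=\dfrac{L+2}{x_3^2},&u_2=\dfrac{x_3(L-1)}{x_4}.
\end{array}
$$

\begin{theorem}\label{t_g2}
In both cases $\K=\C(u_1,u_2)$.
\end{theorem}

\begin{proof}
Call a seed \emph{standard} if its matrix is $B$ up to renumbering. The following moves take a standard seed to a standard one.
\begin{itemize}
\item[--] The mutations $\mu_1$ and $\mu_2$. They preserve $L,x_3,x_4$.
\item[--] The move $\sigma=\mu_4\mu_3$. It takes $B$ to $-B$.
\item[--] The move $\rho=\mu_2\mu_1\mu_3$, or symmetrically $\mu_1\mu_2\mu_3$. By Lemma~\ref{l_three} with $y=x_3$ and $P=R=1$, it preserves $L$ and $x_4$, and the new wing of weight $1$ carries the variable $(L+2)/x_3$.
\end{itemize}
The seeds reached by these moves, together with their mutations at the wing of weight $1$, form a set closed under all mutations. So this set contains every seed.

Put $u_3=1/u_1u_2$. Direct substitution shows that one of $\rho,\sigma$ interchanges $u_1$ and $u_2$, namely $\rho$ in case (a) and $\sigma$ in case (b). The other one takes $(u_1,u_2,u_3)$ to $(u_1^{-1},u_3^{-1},u_2^{-1})$. Hence the set $\{u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}\}$ is the same for all standard seeds, and $u_1,u_2\in\K$.

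By Lemma~\ref{l_ann}, $\K\subset\C(L,x_3,x_4)=\C(u_1,u_2,x_3)$. If $\K\ne\C(u_1,u_2)$, then $x_3$ is algebraic over $\K$, so $x_3\in\K$. Apply Lemma~\ref{l_ann} to the seed obtained by $\sigma$. Its twist then fixes both $x_3$ and $x_3'$, and so it fixes $x_1+x_2$. But the twist replaces exactly one of the two summands with a different variable, a contradiction.
\end{proof}

\section{Types $X_6$ and $X_7$}\label{x}

The quiver $X_7$ consists of the three oriented triangles $v_0\to v_{2i-1}\Rightarrow v_{2i}\to v_0$, $i=1,2,3$. Thus
$$L_i=\frac{x_{2i-1}^2+x_{2i}^2+x_0}{x_{2i-1}x_{2i}}.$$
The quiver $X_6$ is obtained by removing $v_6$. We treat both types together, with the convention that $x_6=1$ in type $X_6$.

\begin{theorem}\label{t_x}
In types $X_6$ and $X_7$ one has $\K=\C(T)$, where $T$ is defined by~\eqref{T}.
\end{theorem}

\begin{proof}
As in~\cite[Section 6]{FT}, we use the sequence $\mu=\mu_2\mu_1\mu_0$. It takes $X_7$ to an isomorphic quiver with centre $v_2$ and double arrows $v_0\Rightarrow v_1$, $v_6\Rightarrow v_3$ and $v_4\Rightarrow v_5$. Its three exchange relations are those of Lemma~\ref{l_three} with $y=x_0$, $N=1$, $P=x_3x_5$ and $R=x_4x_6$. So the first new double arrow has the same function $L_1$, and the new central variable $z$ satisfies
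\begin{equation}\label{z}
x_0z=x_3^2x_5^2+x_4^2x_6^2+L_1\Pi,\qquad\Pi=x_3x_4x_5x_6.
\end{equation}

\medskip\noindent
{\bf The function $T$ is an invariant.}
Expanding $L_2$ and $L_3$ and using~\eqref{z}, we obtain
$$
\Pi^2T=(x_3^2x_4^2+x_5^2x_6^2+L_1\Pi)\,x_0+(x_3^2x_6^2+x_4^2x_5^2+L_1\Pi)\,z+L_1\Pi\,e_1+2e_3,
$$
where $e_1,e_3$ are elementary symmetric polynomials in $x_3^2,\dots,x_6^2$. This expression and~\eqref{z} are symmetric under the simultaneous exchange $x_0\leftrightarrow z$, $x_4\leftrightarrow x_6$. Hence $T$ is given by~\eqref{T} in the new seed as well.

Now consider, in type $X_7$, the seeds with quiver $X_7$ in which $T$ is given by~\eqref{T}, together with their mutations at the centre. This set is closed under mutations. Indeed, a mutation at an end of a double arrow preserves the shape of the quiver, $x_0$ and all the $L_i$. The mutation $\mu_1$ applied after $\mu_0$ was treated above, and the automorphisms and anti-automorphisms of $X_7$ act transitively on $v_1,\dots,v_6$.

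So $T$ has finitely many expansions. Their denominators are products of variables and exchange binomials, so we may set $x_6=1$. This gives $T\in\K$ in type $X_6$ too.

\medskip\noindent
{\bf There are no other invariants.}
Let $f\in\K$. By the annulus property $f\in E$, where $E=\C(x_0,L_1,L_2,L_3)$ in type $X_7$ and $E=\C(x_0,L_1,L_2,x_5)$ in type $X_6$. By the annulus property after $\mu$, it is also a rational function of $L_1,z,x_3,x_6$ and $(x_4^2+x_5^2+z)/x_4x_5$. Hence $f$ is annihilated by the derivation $\xi$ of the field
$$\C(L_1,z,x_3,\dots,x_6)=\C(L_1,x_0,x_3,\dots,x_6)$$
which annihilates $L_1,z,x_3,x_6$ and satisfies
$$\frac{\xi x_4}{x_4}=x_5^2-x_4^2-z,\qquad\frac{\xi x_5}{x_5}=x_5^2-x_4^2+z.$$
By~\eqref{z},
$$\frac{\xi x_0}{x_0}=2(x_5^2-x_4^2)+\frac{2(x_3^2x_5^2-x_4^2x_6^2)}{x_0}.$$

Let $\iota$ interchange $x_3$ and $x_4$ and fix $L_1,x_0,x_5,x_6$. It fixes $E$ pointwise, so $\xi'=\iota\xi\iota$ also annihilates $f$. At the point $L_1=0$, $x_4=2$, $x_0=x_3=x_5=x_6=1$ we have
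$$(\xi x_0,\xi x_5)=(-12,2),\qquad(\xi'x_0,\xi'x_5)=(6,5).$$
These vectors are independent. Since both derivations annihilate $x_6$ and $\partial L_3/\partial x_5\not\equiv0$, the restrictions of $\xi$ and $\xi'$ to $E$ are independent in both types.

They annihilate $f$, $T$ and $L_1$, and $E$ has transcendence degree four. So $df$ is a linear combination of $dT$ and $dL_1$. By symmetry it is also a combination of $dT$ and $dL_2$. As $dT,dL_1,dL_2$ are independent, $f$ is algebraic over $\C(T)$.

Finally, $T\in E$ is a quadratic polynomial in $L_1$ with the non-constant critical value $-(L_2^2-4)(L_3^2-4)/4x_0$. By Lemma~\ref{l_closed}, $f\in\C(T)$.
\end{proof}

\begin{remark}
The Markov-type equation satisfied by $(1,\dots,1)$ is $T=50$. The numerator of $T$ is a classical trace polynomial of a pair of pants, in line with the relation between $X_7$ and surfaces of genus two found by Chekhov and Shapiro~\cite{CS}.
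\end{remark}

\section{Rank two}\label{rk2}

Let $a=|b_{12}b_{21}|$. If $a\le3$, the type is finite. If $a=4$, the matrix arises from a monogon with two orbifold points, and Theorem~\ref{t_orb} applies. For Laurent polynomials with a single expansion, the next statement is due to Chen and Li~\cite{CL}.

\begin{theorem}\label{t_rk2}
If $n=2$ and $a>4$, then $\K=\C$.
\end{theorem}

\begin{proof}
The cluster variables satisfy $x_{j-1}x_{j+1}=1+x_j^{e_j}$, where $e_{j+2}=e_j$ and $e_1e_2=a$. Let $\kappa>1$ be the root of $(1+\kappa)^2=a\kappa$. It is irrational. Put $w_1=1$, $w_2=(1+\kappa)/e_2$ and $w_{j+2}=\kappa w_j$, so that $w_{j-1}+w_{j+1}=e_jw_j$.

Consider the weighted degree on $\F$ with $\deg x_1=w_1$ and $\deg x_2=w_2$. By induction, $\deg x_j=w_j$ for all $j\ge1$. Different monomials in $x_{2i+1},x_{2i+2}$ have different degrees. Hence for $0\ne f\in\K$ and every $i\ge0$ we have
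$$\deg f=\kappa^i(m_1w_1+m_2w_2),$$
where $(m_1,m_2)$ lies in a finite set independent of $i$. This forces $\deg f=0$. The leading term of $f$ is thus a constant $c$. If $f-c\in\K$ were non-zero, it would have negative degree, so $f=c$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two applications}\label{appl}

\subsection{Functions with a single expansion}
Chen and Li~\cite{CL} require an invariant to have the same expansion in all seeds obtained from the initial one by mutations, without permutations. We call such invariants \emph{strict}.

\begin{cor}
A non-constant strict invariant exists if and only if either $n=2$ and $|b_{12}b_{21}|\le4$, or the diagram of $B$ is an oriented triangle with all weights equal to $4$. In the second case every invariant is a rational function of the generator given in Example~\ref{ex}.
\end{cor}

The last statement extends the description of Laurent invariants of these matrices in~\cite{CH} to rational ones.

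\begin{proof}
Let $f$ be a non-constant strict invariant. By the proof of Proposition~\ref{p_fin}, its support is closed under passing to neighbours, so $f$ depends on all variables. If $P$ and $P'$ are the exchange polynomials at $k$ in two seeds, then $f$ is invariant under $X_k\mapsto(P/P')X_k$. So $P/P'$ is a root of unity, and $P=P'$. Thus every column of $\mu_k(B)$ agrees with that of $B$ up to sign. As $B$ is connected, $\mu_k(B)=-B$ for all $k$.

For $n\ge3$ this means that every arrow forms an oriented triangle with every other vertex, which forces $n=3$. The product of any two weights is then four times the third, so all weights equal $4$. These are the matrices of Example~\ref{ex}. For $n=2$ we apply Theorem~\ref{t_rk2}.

Conversely, in the listed cases $\K\ne\C$, and the group generated by the involutions $x_k\mapsto P_k/x_k$ acts on $\K$ with finite orbits. Some symmetric function of the orbit of a non-constant element is a non-constant strict invariant.
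\end{proof}

\subsection{Frieze recurrences}
Theorem~\ref{t_theta} also applies outside finite mutation type. Let $B$ be acyclic, with $b_{jk}\ge0$ for $j>k$. The sequence $\mu_n\cdots\mu_1$ preserves $B$ and defines the \emph{frieze map} $\varphi\in\Gamma$. For a wild quiver, the Zariski closure of the $\varphi$-orbit of $(1,\dots,1)$ has dimension at least two~\cite{LLMSS}. Let $C$ be the Cartan matrix with $c_{jj}=2$ and $c_{jk}=-|b_{jk}|$ for $j\ne k$.

\begin{cor}
Suppose that $C$ is of indefinite type, that the columns of $B$ are primitive and pairwise non-proportional, and that $B$ is bipartite or non-degenerate. Then no non-constant rational function is invariant under a positive power of $\varphi$.
\end{cor}

\begin{proof}
The matrix $B$ is convex, and $\A=\U$ is factorial by the facts recalled in Section~\ref{extended}. By Theorem~\ref{t_theta}, it suffices to show that a vector $\g$ which is periodic along our mutation sequence is zero.

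Just before each mutation $\mu_k$ the $k$-th column of the matrix is non-negative, so~\eqref{gmut} adds $|b_{jk}|[g_k]_+$ to $g_j$. Let $p_k$ and $q_k$ be the sums of $[g_k]_+$ and of $[-g_k]_+$ over these moments in one period. The total change of $g_j$ over the period is
$$-2(p_j-q_j)+\sum_{k\ne j}|b_{jk}|p_k=0.$$
So $Cp=2q\ge0$ with $p\ge0$. For $C$ of indefinite type this implies $p=0$ by~\cite[Theorem 4.3]{Kac}. Then $q=0$, and hence $\g=0$.
\end{proof}

\begin{thebibliography}{FeSTu3}

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CS]{CS} L.~Chekhov, M.~Shapiro, \emph{Symplectic groupoid and cluster algebras}, arXiv:2304.05580.

\bibitem[CH]{CH} Z.~Chen, Y.~Huang, \emph{Mutation-preserving generalized cluster algebras and Laurent mutation invariants}, arXiv:2608.10551.

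\bibitem[CL]{CL} Z.~Chen, Z.~Li, \emph{Mutation invariants of cluster algebras of rank 2}, J. Algebra (2025).

\bibitem[FeSTu1]{FeSTu1} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012), 1135--1180.

\bibitem[FeSTu2]{FeSTu2} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012), 1768--1804.

\bibitem[FeSTu3]{FeSTu3} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012), 2953--3002.

\bibitem[FT]{FT} A.~Felikson, P.~Tumarkin, \emph{Cluster algebras of finite mutation type with coefficients}, arXiv:2110.12917.

\bibitem[FoT]{FoT} S.~Fomin, D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[GELS]{GELS} A.~Garcia Elsener, P.~Lampe, D.~Smertnig, \emph{Factoriality and class groups of cluster algebras}, Adv. Math. 358 (2019), 106858.

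\bibitem[G]{G} W.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997), 475--507.

\bibitem[GK]{GK} Z.~Greenberg, D.~Kaufman, \emph{Cluster modular groups of affine and doubly extended cluster algebras}, arXiv:2107.10334.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[Ka]{Ka} D.~Kaufman, \emph{Mutation invariant functions on cluster ensembles}, J. Pure Appl. Algebra 228 (2024), 107495.

\bibitem[L]{L} P.~Lampe, \emph{Diophantine equations via cluster transformations}, J. Algebra 462 (2016), 320--337.

\bibitem[LLMSS]{LLMSS} K.~Lee, L.~Li, M.~Mills, R.~Schiffler, A.~Seceleanu, \emph{Frieze varieties: a characterization of the finite-tame-wild trichotomy for acyclic quivers}, Adv. Math. 367 (2020), 107130.

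\bibitem[M]{M} G.~Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA 10 (2014), 094.

\bibitem[P]{P} R.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\end{thebibliography}
\end{document}
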